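\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{The sharp range of Fourier restriction to $C^N$ curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\ge2$ and every real $N>d$, we determine the exponents $p,q$ and the powers of the torsion $\tau$ for which a weighted Fourier restriction estimate holds on all compact $C^N$ curves in $\R^d$, endpoints included. In particular, affine arclength damped by $\tau^\epsilon$ gives the whole Drury range if and only if $\epsilon\ge\frac{2}{(d+1)(N-d)}$.
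\end{abstract}

\maketitle

\section{Introduction}

Two features of a curve $\gamma$ in $\R^d$ limit its Fourier restriction estimates: flatness and oscillation. Affine arclength is designed to compensate for the first. To compensate for the second, one needs a weight that vanishes faster at the zeros of the torsion, and how much faster depends on the regularity of $\gamma$.

\begin{definition}
The \textbf{torsion} of $\gamma\in C^d(I;\R^d)$ is $\tau=\tau_\gamma=|\det[\gamma',\dots,\gamma^{(d)}]|$. For $\epsilon>-\frac{2}{d^2+d}$, put
\[
w_\epsilon=\tau^{\frac{2}{d^2+d}+\epsilon}.
\]
\end{definition}

Thus $w_0\dd t$ is affine arclength. Jesurum~\cite{J} proved that every compact $C^N$ curve, equipped with $w_\epsilon\dd t$, satisfies the same estimates as the moment curve once $\epsilon>\sum_{j=1}^d\frac1{N-j}$. For curves of the form $(t,\dots,t^{d-1},\phi(t))$, Chen, Fan, and Wang~\cite{CFW} had shown that $\epsilon>\frac1{N-d}$ suffices. We show that both thresholds can be lowered, and we find the exact range of exponents for every $\epsilon$. The trivial case $p=1$ is omitted.

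\begin{theorem}\label{main}
Let $d\ge2$, let $N>d$ be real, and let $I$ be a compact interval of positive length. Let $1<p<\infty$, $1\le q<\infty$, and $\epsilon>-\frac2{d^2+d}$. Every $\gamma\in C^N(I;\R^d)$ satisfies an estimate
\begin{equation}\label{restriction}
\Big(\int_I|\hat f(\gamma(t))|^qw_\epsilon(t)\dd t\Big)^{1/q}\le C\|f\|_{L^p(\R^d)},\qquad f\in\mathcal S(\R^d),
\end{equation}
if and only if
\begin{equation}\label{range}
p<\frac{d^2+d+2}{d^2+d},\qquad q\le\frac{2}{d^2+d}\,p',\qquad
q\le\Big(1-\frac dN\Big)\Big(\frac2{d^2+d}+\epsilon\Big)p'.
\end{equation}
In this range, $C$ is uniform over bounded subsets of $C^N(I;\R^d)$.
\end{theorem}

\begin{remark}
The scaling line $q=\frac{2}{d^2+d}p'$ is attained exactly when
\[
\epsilon\ge\frac{2}{(d+1)(N-d)}.
\]
For $C^4$ curves in $\R^3$ this reads $\epsilon\ge\frac12$, whereas \cite{J} requires $\epsilon>\frac{11}6$ and \cite{CFW} requires $\epsilon>1$. As $N\to\infty$, the ratio of the threshold in \cite{J} to the sharp one tends to $\frac{d^2+d}2$.
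\end{remark}

\begin{remark}
For affine arclength itself, the sharp condition on $q$ is $q\le(1-\frac dN)\frac2{d^2+d}p'$. For $C^4$ curves in $\R^3$ this is $q\le p'/24$, compared with $q<p'/72$ in \cite{J}.
\end{remark}

The arguments in \cite{CFW,J} cut the curve into nondegenerate arcs and add up the estimates for the arcs. To reach \eqref{range} we need orthogonality between different arcs. Write
\[
D=\frac{d^2+d}2,\qquad\beta=\frac N{N-d},\qquad
\E_\gamma g(x)=\int e^{\ii x\cdot\gamma(t)}g(t)\dd t,
\]
and let $\G$ be the set of curves $\gamma\colon[0,1]\to\R^d$ with $\|\gamma\|_N\le1$ (see the notation below). Most of our work goes into the following estimate, which treats a whole dyadic level set of the torsion at once.

\begin{theorem}\label{level}
Let $d\ge3$, $N>d$, and $D+1<P\le2D$. There are $c,C>0$, depending only on $d,N,P$, with the following property. If $\gamma\in\G$, $0<\eta\le1$, $E\subset\{\eta\le\tau_\gamma\le2\eta\}$, and $|g|\le\one_E$, then
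\[
\|\E_\gamma g\|_P^P\le C\eta^{-\beta}(|E|+\eta)^c|E|^{P-D}.
\]
\end{theorem}

The power $\eta^{-\beta}$ accounts for the last condition in \eqref{range}. The factor $(|E|+\eta)^c$ allows equality in that condition.

\subsection*{History}
Restriction to nondegenerate plane curves goes back to Fefferman and Stein~\cite{F} and Zygmund~\cite{Z}. Sj\"olin~\cite{Sj} proved an estimate with affine arclength that is uniform over convex $C^2$ arcs, and Fraccaroli~\cite{Fr} later removed the regularity assumption. Sj\"olin also treated all $C^\infty$ plane curves with $\epsilon>0$, and showed with an oscillating curve that $\epsilon=0$ can fail on the scaling line.

In higher dimensions, after work of Prestini~\cite{P} and Christ~\cite{C}, Drury~\cite{Dr} proved \eqref{restriction} for nondegenerate curves under the first two conditions in \eqref{range}. The condition on $p$ is necessary by a theorem of Arkhipov, Chubarikov, and Karatsuba~\cite{ACK}. Ham and Lee~\cite{HL} gave another approach, off the scaling line, based on the broad--narrow method of Bourgain and Guth~\cite{BG}. Recently Cuenin, Denson, and Hickman~\cite{CDH} recovered the sharp $L^2$ estimate by a Stein--Tomas argument. With affine arclength, Drury's range is known for monomial curves~\cite{BOS}, for their perturbations~\cite{DM}, and for polynomial curves (Stovall~\cite{St}, following Dendrinos and Wright~\cite{DW}).

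The results closest to ours are the two already mentioned. Assume the first two conditions in \eqref{range}. Then Chen, Fan, and Wang~\cite[Theorem~2]{CFW}, for their class of curves, and Jesurum~\cite{J}, for all $C^N$ curves and $\epsilon\ge0$, obtain \eqref{restriction} when, respectively,
\[
\frac1D+\epsilon>\frac q{p'}+\frac1{N-d},\qquad\qquad
\frac1D+\epsilon>\frac q{p'}\Big(1+\sum_{j=1}^d\frac D{N-j}\Big).
\]
In the same form, the sharp condition is $\frac1D+\epsilon\ge\frac q{p'}(1+\frac d{N-d})$. It is strictly weaker than both for every $d$ and $N$.

\subsection*{Outline of proof}
Section~\ref{s:deduction} derives Theorem~\ref{main} from Theorem~\ref{level}, and also contains a direct argument for $d=2$ and the counterexamples. Section~\ref{s:decomp} decomposes a curve at the scale on which it is well approximated by polynomials. Section~\ref{s:multi} proves a multilinear inequality for curves that are nondegenerate in most directions. It uses Plancherel's theorem in those directions and a maximal estimate in each remaining one. Section~\ref{s:induction} proves Theorem~\ref{level} by an induction on scales, phrased as a compactness argument. If a limiting curve is flat in $k$ directions, then rescaling an interval of length $1/K$ gains a factor $K^{-kd}$. We combine this gain with the multilinear inequality when $k$ is small, and with decoupling~\cite{BDG} when $k$ is large. The argument gives no explicit value for $C$.

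\subsection*{Notation}
Let $n=\lceil N\rceil-1$, so that $n\ge d$. We take $C^N$ to mean $C^{n,N-n}$. For integer $N$ this is larger than the classical space. Our counterexamples lie in the classical space, so Theorem~\ref{main} holds with either meaning. We write $\|\gamma\|_N$ for the maximum of $\sup|\gamma^{(i)}|$, $1\le i\le n$, and the H\"older constant of order $N-n$ of $\gamma^{(n)}$. Note that $\tau_\gamma\le1$ for $\gamma\in\G$.

All sets and functions are measurable. Constants implicit in $\lesssim$, $\approx$, and $O(\cdot)$ may depend on $d$, $N$, the Lebesgue exponents, and parameters called $\kappa$ or $\kappa_0$. We use van der Corput's lemma in the following form. If $|\phi^{(i)}|\ge\lambda$ on an interval of length at most $1$, and in addition $|\phi''|\lesssim|\phi'|$ when $i=1$, then the integral of $e^{\ii\phi}$ over that interval is $O(\lambda^{-1/i})$.

\section{Proof of Theorem~\ref{main}}\label{s:deduction}

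In this section we assume Theorem~\ref{level}. All the positive results follow from one family of endpoint estimates.

\begin{proposition}\label{endpoint}
Let $d\ge2$, $\gamma\in\G$, and $\mathrm d\mu=\tau^{\beta/D}\dd t$. If $D+1<p'<\infty$, then
\[
\|\hat f\circ\gamma\|_{L^{p'/D}(\mu)}\lesssim\|f\|_p.
\]
\end{proposition}

\begin{proof}[Proof for $d\ge3$]
Let $Tg=\E_\gamma(g\tau^{\beta/D})$, $D+1<P\le2D$, and $|g|\le\one_E$. For $j\ge1$ put $E_j=E\cap\{2^{-j}<\tau\le2^{1-j}\}$. Then $\mu(E_j)\approx2^{-j\beta/D}|E_j|$, so Theorem~\ref{level} gives
\[
\|T(g\one_{E_j})\|_P\lesssim(|E_j|+2^{-j})^{c/P}\mu(E_j)^{1-D/P}.
\]
Fix $l\ge0$ and consider the $j$ with $2^{-l-1}\mu(E)<\mu(E_j)\le2^{-l}\mu(E)$. For these $j$, the numbers $|E_j|\approx2^{j\beta/D}2^{-l}\mu(E)$ are comparable to distinct terms of a geometric progression, and they are at most $1$. Hence the sum of $(|E_j|+2^{-j})^{c/P}$ over these $j$ is $O(1)$. Summing in $l$, we obtain
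\[
\|Tg\|_P\lesssim\mu(E)^{1-D/P}.
\]
Here $P$ may be arbitrarily close to $D+1$. Real interpolation with the bound $L^1(\mu)\to L^\infty$ shows that $T\colon L^{r,P}(\mu)\to L^P$ whenever $D+1<P<\infty$ and $\frac1r=1-\frac DP$. Since $r\le P$, we have $L^r\subset L^{r,P}$. The proposition follows by duality.
\end{proof}

For the plane we need a covering lemma. It is a summable version of the counting lemmas in \cite{Sj,CFW}, proved by a standard localization in the style of Fefferman and Phong~\cite{FP}.

\begin{lemma}\label{whitney}
Let $a>0$ and $n_a=\lceil a\rceil-1$. Let $\varphi$ be a function from $[0,1]$ to $\R$ or $\R^2$ whose $C^{n_a,a-n_a}$ norm is $O(1)$. Then $\{\varphi\ne0\}$ is covered by countably many intervals $L\subset[0,1]$ with $\sum|L|\lesssim1$, such that on each $L$
\[
|\varphi^{(i)}|\lesssim|L|^{a-i},\qquad0\le i\le n_a,
\]
and some component of $\varphi$ has at most $n_a$ zeros in $L$.
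\end{lemma}

\begin{proof}
We may assume that the norm is at most $1$. Put $\rho(t)=\max_{0\le i\le n_a}|\varphi^{(i)}(t)|^{1/(a-i)}\le1$ and $L_t=\{s\in[0,1]:|s-t|\le b\rho(t)\}$, where $b>0$ is a small constant. By Taylor's theorem,
\[
|\varphi^{(i)}(s)-\varphi^{(i)}(t)|\le Cb^{a-n_a}\rho(t)^{a-i},\qquad s\in L_t.
\]
If $\rho(t)>0$, this gives the upper bounds on $L_t$. It also shows that, for an index $i$ attaining the maximum, some component of $\varphi^{(i)}$ has no zero on $L_t$. Now apply Rolle's theorem and the Vitali covering lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{endpoint} for $d=2$]
Here $D=3$ and $\beta-1=\frac2{N-2}$. Put $q=p'/3$. Apply Lemma~\ref{whitney} to $\gamma'$ with $a=N-1$. If $L$ has left endpoint $t_0$, the curve $\zeta(u)=|L|^{-N}\gamma(t_0+|L|u)$ satisfies $\|\zeta\|_N\lesssim1$, and $\tau_\gamma=|L|^{2N-3}\tau_\zeta$ at corresponding points. Changing variables,
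\[
\int_L|\hat f\circ\gamma|^q\tau_\gamma^{\beta/3}\dd t
=|L|^{(2N-3)(\beta-1)/3}\int_0^1|\hat f_L\circ\zeta|^q\tau_\zeta^{\beta/3}\dd u,
\]
where $f_L$ is a dilate of $f$ with $\|f_L\|_p=\|f\|_p$. The exponent of $|L|$ exceeds $1$, so we can sum in $L$. It therefore suffices to estimate the integral over an open interval $I'\subset[0,1]$ on which one component of $\gamma'$, say $\gamma_1'$, does not vanish.

Let $J$ range over the components of $\{t\in I':\tau(t)\ne0\}$, and put $\omega_J=\sup_J\tau^{1/(N-2)}$. Apply Lemma~\ref{whitney} to $\det[\gamma',\gamma'']$ with $a=N-2$. Each resulting $L$ meets $O(1)$ of the $J$, and $\tau^{1/(N-2)}\lesssim|L|$ on $L$. Thus $\sum_J\omega_J\lesssim1$.

Each $\gamma(J)$ is a convex arc. Sj\"olin's theorem~\cite{Sj} (see also \cite{Fr}) states that
\[
\int_J|\hat f\circ\gamma|^q\tau^{1/3}\dd t\le C_p\|f\|_p^q
\]
with $C_p$ independent of the arc. Let $S_J$ be the Fourier projection to the strip $\gamma_1(J)\times\R$. By approximation, $\|f\|_p$ may be replaced by $\|S_Jf\|_p$ on the right. The strips are disjoint, and the $S_J$ are uniformly of weak type $(1,1)$. So, if $|f|\le\one_A$ with $|A|<\infty$, then
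\[
\sum_J\|S_Jf\|_p^{p'}\lesssim\sum_J\|S_Jf\|_{1,\infty}^{p'-2}\|S_Jf\|_2^2\lesssim|A|^{p'-1}.
\]
By H\"older's inequality,
\[
\int_{I'}|\hat f\circ\gamma|^q\dd\mu\lesssim\sum_J\omega_J^{2/3}\|S_Jf\|_p^{p'/3}\lesssim|A|^{(p'-1)/3}=|A|^{q/p}.
\]
This holds for all $1<p<\frac43$. Since $q\ge p$, real interpolation gives the strong type bound.
\end{proof}

\begin{proof}[Deduction of Theorem~\ref{main}]
We may take $I=[0,1]$. Put $\sigma=\frac1D+\epsilon$. The conditions \eqref{range} say that $p'>D+1$, $q\le p'/D$, and $\sigma\ge\beta q/p'$. Suppose they hold. After a dilation, $\gamma\in\G$. Since $\tau\le1$, H\"older's inequality gives
\[
\|\tau^{\sigma/q}\hat f\circ\gamma\|_{L^q(I)}\le\|\tau^{\beta/p'}\hat f\circ\gamma\|_{L^{p'/D}(I)},
\]
and Proposition~\ref{endpoint} yields \eqref{restriction}.

Conversely, the first two conditions are necessary for the moment curve. Indeed, for this curve $\E_\gamma\one_{[0,1]}\notin L^{p'}$ when $p'\le D+1$ by \cite[Theorem~1.3]{ACK}, and Knapp's example forces $q\le p'/D$. For the third condition we modify the oscillating examples of \cite{Sj,CFW}. Suppose that $\sigma<\beta q/p'$, and choose $N'>N$ with $(N'-d)\sigma<N'q/p'$. Let $\chi_j$ be smooth, supported in $(\frac1{j+1},\frac1j)$, and equal to $1$ on the middle third of that interval, with $|\chi_j^{(i)}|\le C_ij^{2i}$. Set
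\[
\gamma(t)=\Big(t,\dots,t^{d-1},\sum_{j\ge1}2^{-jN'}\chi_j(t)\sin(2^jt)\Big).
\]
The series converges in $C^{N''}$ for every $N''<N'$. Fix $\psi\in C_c^\infty(\R^d)$ equal to $1$ on $[-1,1]^d$, and let $\hat f_j(\xi)=\psi(\xi_1,\dots,\xi_{d-1},2^{jN'}\xi_d)$. On the $j$th middle third, $\hat f_j\circ\gamma=1$ and $\tau(t)\approx2^{-j(N'-d)}|\sin^{(d)}(2^jt)|$. Thus \eqref{restriction} would imply
\[
j^{-2}2^{-j(N'-d)\sigma}\le C2^{-jN'q/p'}
\]
for all large $j$, which is false.
\end{proof}

\section{The Decomposition}\label{s:decomp}

From now on $d\ge3$. Fix $\gamma\in\G$. For $0<\delta\le1$, $0<\kappa\le1$, and a subspace $W\subset\R^d$, define
\[
|x|_{t,\delta}=\Big(\sum_{i=1}^d\big|\delta^{i-N}x\cdot\gamma^{(i)}(t)\big|^2\Big)^{1/2},\qquad
\Omega_\kappa(W,\delta)=\{t:|x|_{t,\delta}\ge\kappa|x|\text{ for all }x\in W\}.
\]
Near this set, the phases $x\cdot\gamma$ with $x\in W$ behave like polynomials on intervals of length $\delta$. Using Taylor polynomials to bound the complexity of such sets is an idea familiar from work of Yomdin~\cite{Y}. The normalization in Lemma~\ref{arcs} below is related to those in \cite{St,J}.

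Let $b>0$ be small, depending on $d,N,\kappa$. Divide $[0,1]$ into equal intervals, called \emph{cells}, of length between $b\delta/2$ and $b\delta$. On a given cell, let $Q$ be the Taylor polynomial of $\gamma$ of degree $n$ at the left endpoint. Then
\begin{equation}\label{taylor}
\delta^{i-N}|\gamma^{(i)}(t)-Q^{(i)}(t)|\le b^{N-d},\qquad1\le i\le d.
\end{equation}
Define $|x|^Q_{t,\delta}$ using $Q$ in place of $\gamma$. Let $\Omega_Q$ be the set of $t$ in the cell such that $|x|^Q_{t,\delta}\ge\frac\kappa2|x|$ for all $x\in W$. By \eqref{taylor}, the sets $\Omega_Q$ cover $\Omega_\kappa(W,\delta)$. The condition defining $\Omega_Q$ says that the principal minors of a symmetric matrix are nonnegative, and these minors are polynomials in $t$ of bounded degree. Hence $\Omega_Q$ is a union of $O(1)$ closed intervals and points.

\begin{lemma}\label{decay}
The union $\Omega^*$ of the sets $\Omega_Q$ satisfies
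\[
\Big|\int_{\Omega^*}e^{\ii x\cdot\gamma(t)}\dd t\Big|\lesssim(\delta^N|x|)^{-1/d},\qquad x\in W.
\]
\end{lemma}

\begin{proof}
We may assume that $\lambda=\delta^N|x|\ge1$. On one cell, put $\phi(u)=x\cdot\gamma(\delta u)$ and $\psi(u)=x\cdot Q(\delta u)$. On $\delta^{-1}\Omega_Q$ we have
\[
\max_{1\le i\le d}|\psi^{(i)}|\ge\frac{\kappa\lambda}{2\sqrt d},\qquad
\max_{1\le i\le d}|\phi^{(i)}-\psi^{(i)}|\le b^{N-d}\lambda.
\]
Since $\psi$ has degree at most $n$, this set splits into $O(1)$ intervals on each of which a fixed index $i$ attains the first maximum. On such an interval $|\phi^{(i)}|\gtrsim\lambda$, and $|\phi''|\lesssim|\phi'|$ if $i=1$. By van der Corput's lemma the cell contributes $O(\delta\lambda^{-1/d})$. There are $O(1/\delta)$ cells.
\end{proof}

\begin{lemma}\label{arcs}
Let $\eta>0$. Apart from finitely many points, $\Omega_\kappa(\R^d,\delta)\cap\{\eta\le\tau\le2\eta\}$ is covered by nonoverlapping intervals $J=[t_0,t_0+\ell]$ with the following properties.
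\begin{enumerate}
\item Each $J$ lies in a cell, each cell contains $O(1)$ of them, and $\tau\approx\eta$ on $J$.
\item For each $J$ there is a symmetric matrix $B$ with $|Bx|\gtrsim\ell^d\delta^{N-d}|x|$, such that $\zeta(u)=B^{-1}\gamma(t_0+\ell u)$ satisfies $\|\zeta\|_N\lesssim1$ and $\tau_\zeta\approx1$ on $[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $W=\R^d$. For small $b$ and $t\in\Omega_Q$, \eqref{taylor} shows that the norms $|\cdot|_{t,\delta}$ and $|\cdot|^Q_{t,\delta}$ agree within a factor $2^{1/d}$. Hence $\frac12\tau_Q\le\tau_\gamma\le2\tau_Q$ on $\Omega_Q$. Let the $J$ be the components of positive length of the sets $\Omega_Q\cap\{\eta/2\le\tau_Q\le4\eta\}$. They give the required cover and satisfy (1).

Let $B$ be the positive definite matrix with
\[
|Bx|^2=\sum_{i=1}^n|\ell^ix\cdot\gamma^{(i)}(t_0)|^2.
\]
Since $\ell\le\delta$, we have $|Bx|\ge\ell^d\delta^{N-d}|x|_{t_0,\delta}\ge\frac\kappa4\ell^d\delta^{N-d}|x|$. Let $\zeta_0$ be the Taylor polynomial of $\zeta$ of degree $n$ at $0$. Then
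\[
\|\zeta-\zeta_0\|_N\le\|B^{-1}\|\ell^N\le4b^{N-d}/\kappa.
\]
The $d\times n$ matrix $[\zeta'(0),\dots,\zeta^{(n)}(0)]$ has orthonormal rows. So $\|\zeta\|_N\lesssim1$, and $\zeta_0'$ belongs to a fixed compact family of polynomial maps with linearly independent components. The Wronskian of linearly independent polynomials is not identically zero. Therefore $\max_{[0,1]}\tau_{\zeta_0}\ge c_{d,N}>0$, and $\max\tau_\zeta\approx1$ if $b$ is small. Finally, $\tau_\zeta(u)$ is a constant multiple of $\tau_\gamma(t_0+\ell u)$, so all its values are comparable by (1).
\end{proof}

\section{The Multilinear Inequality}\label{s:multi}

Let $\pi_j\colon\R^d\to\R^j$ be the projection to the first $j$ coordinates. The goal of this section is the following estimate. It requires transversality in only $m$ of the $d$ directions.

\begin{proposition}\label{multi}
Suppose that $1\le k\le d/4$, or that $d=3$ and $k=1$. Let $m=d-k$, $P>D+1$, $\kappa_0>0$, and $\gamma\in\G$. Let $I_1,\dots,I_m\subset I_0\subset[0,1]$ be intervals such that $\tau_{\pi_1\gamma},\tau_{\pi_2\gamma}\ge\kappa_0$ on $I_0$ and
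\begin{equation}\label{transverse}
|\det[\pi_m\gamma'(t_1),\dots,\pi_m\gamma'(t_m)]|\ge\kappa_0\quad\text{on }I_1\times\dots\times I_m.
\end{equation}
If $0<\eta\le1$, $E\subset\{\eta\le\tau\le2\eta\}$, and $|g_a|\le\one_{E\cap I_a}$ for $1\le a\le m$, then
\[
\int_{\R^d}\min_{1\le a\le m}|\E_\gamma g_a|^P\lesssim\eta^{-\beta}|E|^{P-D+1}.
\]
\end{proposition}

\subsection*{From multilinear to linear estimates}
We begin with three standard facts. First, let $\zeta$ be a $C^1$ curve in $\R^m$ with $|\det[\zeta'(t_1),\dots,\zeta'(t_m)]|\ge\lambda>0$ on a product of intervals $I_1\times\dots\times I_m$. Put $\Phi(t)=\sum_a\zeta(t_a)$. Then $\Phi(t)-\Phi(t')=M(t-t')$, where the columns of $M$ are averages of $\zeta'$ over subintervals of the $I_a$. By multilinearity $|\det M|\ge\lambda$. So $\Phi$ is injective, and it is bi-Lipschitz with constants depending only on $m$, $\lambda$, and $\sup|\zeta'|$. Plancherel's theorem gives
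\begin{equation}\label{plancherel}
\int_{\R^m}\prod_{a=1}^m|\E_\zeta g_a|^2\le(2\pi)^m\lambda^{-1}\prod_{a=1}^m\|g_a\|_2^2
\end{equation}
whenever each $g_a$ is supported in $I_a$.

Second, let $\zeta$ be a curve in $\R^m$, $m\le d$, with $\|\zeta\|_N\le1$ and $\tau_\zeta(t_0)\ge\lambda$. Then
\begin{equation}\label{vandermonde}
|\det[\zeta'(t_1),\dots,\zeta'(t_m)]|\gtrsim\lambda\prod_{a<a'}|t_a-t_{a'}|
\end{equation}
if all $t_a$ lie within a distance $c(\lambda,d,N)$ of $t_0$. Indeed, the determinant is the Vandermonde product times the determinant of the divided differences $\zeta'[t_1,\dots,t_j]$, and these are close to $\zeta^{(j)}(t_0)/(j-1)!$.

Third, any list of at most $K$ complex numbers $z_1,z_2,\dots$ satisfies, for every $M\ge2$,
\begin{equation}\label{broadnarrow}
\Big|\sum_jz_j\Big|\le2M\max_j|z_j|+K\max_{j_1,\dots,j_M}\min_{1\le a\le M}|z_{j_a}|.
\end{equation}
The last maximum is over indices with $j_{a+1}\ge j_a+2$, and is $0$ if there are none. To see this, note that at most $M-1$ even indices and $M-1$ odd indices have $|z_j|$ larger than that maximum.

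The next lemma is a variant of the arguments in \cite{BG,HL}. We subdivide according to the measure of $E$ rather than by length, which avoids any loss at the critical scaling.

\begin{lemma}\label{linearize}
Let $\zeta\colon J\to\R^d$ be continuous on a bounded interval, let $\nu$ be a Borel measure on $\R^d$, and let $M\ge2$, $h\ge0$, and $s>h+1$. Suppose that, for every $r>0$,
\[
\int\min_{1\le a\le M}|\E_\zeta f_a|^s\dd\nu\le Ar^{s-h}
\]
whenever $|f_a|\le\one_{E_a}$, $|E_a|\le r$, and the $E_a$ lie in subintervals $J_a\subset J$ at mutual distance at least $r$. Then $|g|\le\one_E$ with $E\subset J$ implies
\[
\int|\E_\zeta g|^s\dd\nu\le C_{M,s,h}A|E|^{s-h}.
\]
\end{lemma}

\begin{proof}
Choose an integer $K$ with $K^{(s-h-1)/s}>2M$. Form nested partitions of $J$, the $l$th consisting of $K^l$ intervals that each meet $E$ in measure $r_l=K^{-l}|E|$. Nonadjacent intervals of the $l$th partition are at distance at least $r_l$. Let $F_l$ be the maximum of $|\E_\zeta(g\one_L)|$ over the intervals $L$ of this partition.

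Apply \eqref{broadnarrow} to the $K$ children of each interval. This gives $F_{l-1}\le2MF_l+KH_l$, where $H_l$ is a maximum of at most $K^{l+M}$ functions to which the hypothesis applies with $r=r_l$. Thus
\[
\|H_l\|_{L^s(\nu)}^s\le K^MK^{-l(s-h-1)}A|E|^{s-h}.
\]
Since $F_l\le K^{-l}|E|$ and $K>2M$, iteration yields $|\E_\zeta g|\le K\sum_{l\ge1}(2M)^{l-1}H_l$. The $L^s(\nu)$ norms of the terms are bounded by a convergent geometric series.
\end{proof}

As a first application we recover a uniform form of Drury's estimate. If $\gamma\in\G$, $P>D+1$, $\eta>0$, and $|g|\le\one_E$ with $E\subset\{\tau\ge\eta\}$, then
\begin{equation}\label{drury}
\|\E_\gamma g\|_P^P\le C(\eta,d,N,P)|E|^{P-D}.
\end{equation}
Indeed, $E$ is covered by $O_\eta(1)$ intervals on which \eqref{vandermonde} holds with $m=d$ and $\lambda=\eta$. Since $P\ge2d$, on each of them \eqref{plancherel} gives
\[
\int\min_{1\le a\le d}|\E_\gamma f_a|^P\lesssim r^{P-2d}\cdot\eta^{-1}r^{-(D-d)}r^d=\eta^{-1}r^{P-D}
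\]
for functions $f_a$ as in Lemma~\ref{linearize}. So that lemma applies with $M=d$ and $h=D$.

\subsection*{Two maximal estimates}
Call a Borel map $X\colon\R\to\R^d$ \emph{expanding} if $|X(u)-X(v)|\ge|u-v|$ for all $u,v$. Such maps arise when one linearizes a supremum over all but one coordinate.

\begin{lemma}\label{maximal}
Let $\gamma\in\G$, let $|g|\le\one_E$ with $E\subset\Omega_\kappa(W,\delta)$, and let $X\colon\R\to W$ be expanding. Then
\[
\int_\R|\E_\gamma g(X(u))|^s\dd u\lesssim\delta^{-N}|E|^{s-d}
\]
in each of the following cases:
\begin{enumerate}
\item $s=2d$;
\item $d+1<s<2d$, $W=\R^d$, and $E\subset\{\eta\le\tau\le2\eta\}$ for some $\eta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the usual $TT^*$ argument for maximal estimates, as in \cite{KPV}. Let $\Phi$ map a finite measure space $Z$ to $\R^d$, and let $s_0>2$. Suppose that $|\int_Ze^{\ii x\cdot\Phi}|\le A|x|^{-2/s_0}$ for $x\in W$. Then
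\begin{equation}\label{TT}
\int_\R\Big|\int_Ze^{\ii X(u)\cdot\Phi}G\Big|^{s_0}\dd u\lesssim A^{s_0/2}\|G\|_{L^2(Z)}^{s_0}.
\end{equation}
This holds because the kernel of $TT^*$ is at most $A|u-v|^{-2/s_0}$, so the Hardy--Littlewood--Sobolev inequality applies. Case (1) follows from \eqref{TT} and Lemma~\ref{decay}.

For case (2), we first consider a curve $\zeta$ with $\|\zeta\|_N\lesssim1$ and $\tau_\zeta\approx1$ on $[0,1]$. We claim that
\begin{equation}\label{model}
\int_\R|\E_\zeta f(X(u))|^s\dd u\lesssim|F|^{s-d}\qquad\text{if }|f|\le\one_F,\ F\subset[0,1].
\end{equation}
After cutting $[0,1]$ into $O(1)$ pieces, we may work on an interval $J$ with the following property: for each $x$, the phase $\phi=x\cdot\zeta$ satisfies $|\phi^{(i)}|\gtrsim|x|$ throughout $J$ for some $1\le i\le d$. Let $J_1,J_2\subset J$ be intervals at distance at least $r$, where necessarily $r\le1$. Put $K_a=\int_{J_a}e^{\ii\phi}$ and $\Lambda=r^d|x|$. We will show that
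\begin{equation}\label{bilineardecay}
|K_1K_2|\lesssim r^2\Lambda^{-4/s}.
\end{equation}

Van der Corput's lemma gives $|K_1K_2|\lesssim|x|^{-2/d}=r^2\Lambda^{-2/d}$, which suffices if $\Lambda\le1$. So let $\Lambda>1$. If $i=1$, then $|K_1K_2|\lesssim|x|^{-2}\le r^2\Lambda^{-2}$, which also suffices. If $i\ge2$, then $\phi'$ has $O(1)$ intervals of monotonicity. Hence, for every $\rho>0$,
\[
|K_a|\le|\{t\in J_a:|\phi'(t)|\le1/\rho\}|+C_0\rho.
\]
We may assume $K_1K_2\neq0$. With $\rho_a=|K_a|/(C_0+1)$, the set $\{t\in J_a:|\phi'(t)|\le1/\rho_a\}$ then has measure at least $\rho_a$. So it contains $d$ points with mutual distances $\gtrsim\rho_a$.

For $0\le j\le i$, take $j$ of these points from $J_1$ and $i-j$ from $J_2$. The divided difference of $\phi'$ at these $i$ points is a value of $\phi^{(i)}/(i-1)!$ on $J$. Bound it by Lagrange's formula and multiply by $r^i\ge r^d$. We obtain
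\begin{equation}\label{alternative}
\Lambda\le C_1\max\big\{(r/\rho_1)^j,\ (r/\rho_2)^{i-j}\big\},
\end{equation}
where the first entry is absent if $j=0$ and the second is absent if $j=i$. Let $j\ge1$ be the least index with $\Lambda\le C_1(r/\rho_1)^j$; the index $i$ has this property. Then \eqref{alternative} for $j-1$ gives $\Lambda\le C_1(r/\rho_2)^{i+1-j}$. Therefore
\[
\rho_1\rho_2\lesssim r^2\Lambda^{-\frac1j-\frac1{i+1-j}}\le r^2\Lambda^{-\frac4{d+1}},
\]
and \eqref{bilineardecay} follows.

Now apply \eqref{TT} with $Z=J_1\times J_2$, $\Phi=\zeta(t_1)+\zeta(t_2)$, and $s_0=s/2>2$. For $f_1,f_2$ as in Lemma~\ref{linearize}, we get
\[
\int_\R|(\E_\zeta f_1\,\E_\zeta f_2)(X(u))|^{s/2}\dd u\lesssim(r^{2-4d/s})^{s/4}r^{s/2}=r^{s-d}.
\]
Lemma~\ref{linearize}, with $M=2$, $h=d$, and $\nu$ the image of Lebesgue measure under $X$, proves \eqref{model}.

Finally, take $J,\ell,B,\zeta$ from Lemma~\ref{arcs}. We have $\E_\gamma(g\one_J)(x)=\ell\,\E_\zeta f(Bx)$, where $f(u)=g(t_0+\ell u)$ on $[0,1]$. The map $u\mapsto BX(u/\lambda)$ is expanding for some $\lambda\approx\ell^d\delta^{N-d}$. So \eqref{model} gives
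\[
\int_\R|\E_\gamma(g\one_J)(X(u))|^s\dd u\lesssim\ell^s\lambda^{-1}\Big(\frac{|E\cap J|}\ell\Big)^{s-d}\approx\delta^{d-N}|E\cap J|^{s-d}.
\]
There are $O(1/\delta)$ intervals, so $\sum_J|E\cap J|^{1-d/s}\lesssim\delta^{-d/s}|E|^{1-d/s}$. The triangle inequality in $L^s$ completes the proof.
\end{proof}

\subsection*{Proof of Proposition~\ref{multi} when $k\le d/4$}
We first attach $d$ scales to each $t\in E$. Let $\sigma_1(t,\delta)\ge\dots\ge\sigma_d(t,\delta)$ be the square roots of the eigenvalues of the form $|x|_{t,\delta}^2$. They tend to infinity as $\delta\to0$. Let $\delta_j=\delta_j(t)$ be the largest $\delta\in\{1,\frac12,\frac14,\dots\}$ with $\sigma_j(t,\delta)\ge1$. Then $\delta_1\ge\dots\ge\delta_d$. Moreover $\sigma_j(t,\delta_j)\lesssim1$. This follows from $\gamma\in\G$ if $\delta_j=1$, and by comparison with $2\delta_j$ otherwise.

Consequently $|x|_{t,\delta_j}\lesssim|x|$ on a subspace of dimension $d-j+1$. Choose orthonormal vectors $v_d,v_{d-1},\dots,v_1$, in this order, with $v_j$ in the $j$th of these subspaces. Then $|v_j\cdot\gamma^{(i)}(t)|\lesssim\delta_j^{N-i}$ for $1\le i\le d$. Expanding the determinant and using the rearrangement inequality, we find that
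\begin{equation}\label{scales}
\eta\le\tau(t)\lesssim\prod_{j=1}^d\delta_j^{N-j}\le\prod_{j=m+1}^d\delta_j^{N-j}.
\end{equation}

Next we choose coordinates. Consider flags $W_m\subset\dots\subset W_d=\R^d$ with $\dim W_j=j$. There is a nonempty open set of flags, depending only on $\kappa_0$, for which \eqref{transverse} holds with the orthogonal projection to $W_m$ in place of $\pi_m$ and with $\kappa_0/2$ in place of $\kappa_0$. Given any subspaces $Y_j$ with $\dim Y_j=j$, $m<j\le d$, a generic flag satisfies $W_j\cap Y_j^\perp=\{0\}$ for all these $j$. By compactness of the Grassmannians, we can therefore fix finitely many flags in the open set and $\kappa>0$ with the following property. For any $(Y_j)$, one of these flags satisfies
\[
|\operatorname{proj}_{Y_j}x|\ge\kappa|x|\qquad\text{for }x\in W_j,\ m<j\le d.
\]
Apply this with $Y_j$ spanned by the top $j$ eigenvectors of $|\cdot|^2_{t,\delta_j}$. Since $|x|_{t,\delta_j}\ge|\operatorname{proj}_{Y_j}x|$, we get $t\in\Omega_\kappa(W_j,\delta_j)$ for $m<j\le d$.

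Partition $E$ according to $(\delta_{m+1},\dots,\delta_d)$ and the first of our flags for which these inclusions hold. Split $g_1$ accordingly. As $\min_a|\E_\gamma g_a|$ is subadditive in $g_1$, we may estimate each piece separately and then add the $L^P$ norms. So assume for now that $g_1$ is supported in one piece, and use orthonormal coordinates in which $W_j=\R^j\times\{0\}$.

For $\alpha>0$, let $U$ be the open set $\{\min_a|\E_\gamma g_a|>\alpha\}$, and let $U_j$ be its projection to the coordinates $(x_j,\dots,x_d)$. Fixing some coordinates of $x$ only multiplies the $g_a$ by a function of modulus one. Hence \eqref{plancherel} on each translate of $W_m$ gives
\[
|U|\lesssim\alpha^{-2m}|E|^m|U_{m+1}|.
\]
Now let $m<j\le d$ and fix $x_{j+1},\dots,x_d$. For each $u$ with $(u,x_{j+1},\dots,x_d)\in U_j$, let $y(u)$ be the first point in an enumeration of $\mathbb Q^{j-1}$ such that $(y(u),u,x_{j+1},\dots,x_d)\in U$. Put $y(u)=0$ for other $u$. Then $X(u)=(y(u),u,0)$ is an expanding map into $W_j$. Lemma~\ref{maximal} for $g_1$, Chebyshev's inequality, and Fubini's theorem give
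\[
|U_j|\lesssim\delta_j^{-N}\alpha^{-2d}|E|^d|U_{j+1}|\quad(m<j<d),\qquad
|U_d|\lesssim\delta_d^{-N}\alpha^{-s}|E|^{s-d},
\]
for any $d+1<s<2d$. Multiplying these bounds,
\[
|U|\lesssim\Big(\prod_{j>m}\delta_j^{-N}\Big)|E|^{-(m+kd)}\Big(\frac{|E|}\alpha\Big)^{2k(d-1)+s}.
\]
The assumption $k\le d/4$ says exactly that $2k(d-1)\le D-d$. So we can choose $s$ with $2k(d-1)+s<P$. It also gives $m+kd=d+k(d-1)\le D-1$. Since $U$ is empty for $\alpha\ge|E|$, and $|E|\le1$, integration in $\alpha$ yields
\[
\int\min_a|\E_\gamma g_a|^P\lesssim|E|^{P-D+1}\prod_{j>m}\delta_j^{-N}.
\]

It remains to sum over the dyadic scales allowed by \eqref{scales}. That inequality implies
\[
\delta_d^{-N}\lesssim\eta^{-\beta}\prod_{m<j<d}\delta_j^{\beta(N-j)}.
\]
Sum first in $\delta_d$, and use $\beta(N-j)-N=\beta(d-j)>0$ for $j<d$. We obtain
\[
\sum\prod_{j>m}\delta_j^{-N/P}\lesssim\eta^{-\beta/P}\prod_{m<j<d}\ \sum_{\delta_j\le1}\delta_j^{\beta(d-j)/P}\lesssim\eta^{-\beta/P}.
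\]
This proves the proposition when $k\le d/4$.\qed

\subsection*{Proof of Proposition~\ref{multi} when $d=3$}
Here $m=2$, $D=6$, and $P>7$. Let $\delta=\eta^{1/(N-3)}$. For $t\in E$ we have $|x|_{t,\delta}\ge\eta^{-1}|x|_{t,1}\ge\frac13|x|$, so Lemma~\ref{arcs} covers $E$ by $O(1/\delta)$ intervals on which $\tau\approx\eta$. Let $J$ range over their intersections with $I_1$, and $J'$ over their intersections with $I_2$. Write
\[
F_J=\E_\gamma(g_1\one_J),\quad F_{J'}=\E_\gamma(g_2\one_{J'}),\quad e_J=|E\cap J|,\quad e_{J'}=|E\cap J'|.
\]
The main step is the estimate
\begin{equation}\label{pair}
\int_{\R^3}|F_J|^{P-2}|F_{J'}|^2\lesssim\eta^{-1}e_J^{P-6}e_{J'}.
\end{equation}

On $I_0$, the function $u=\gamma_2'/\gamma_1'$ satisfies $|u'|\approx1$. So we can write $\gamma'=\gamma_1'\cdot(1,u,\varphi(u))$ with $\varphi\in C^2$. Then $\tau=|\gamma_1'u'|^3|\varphi''(u)|$, so $|\varphi''|\approx\eta$ on $u(J)$ and on $u(J')$. By \eqref{transverse}, $|v-z|\approx1$ for $v\in u(J)$ and $z\in u(J')$. For such $v,z$, put
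\[
G_z(v)=\varphi'(v)(v-z)-\varphi(v)+\varphi(z)=(v-z)^2\,\frac{\partial}{\partial v}\frac{\varphi(v)-\varphi(z)}{v-z}.
\]
Let $t_1,t_2\in J$, $t_3\in J'$, and $z=u(t_3)$. Factoring out $\gamma_1'$ and subtracting the third column from the first two gives
\begin{equation}\label{jacobian}
|\det[\gamma'(t_1),\gamma'(t_2),\gamma'(t_3)]|\approx\Big|\int_{u(t_1)}^{u(t_2)}\frac{G_z(v)}{(v-z)^2}\dd v\Big|.
\end{equation}
Also $G_z'(v)=\varphi''(v)(v-z)$ has size $\approx\eta$, and its sign is independent of $v$ and $z$.

Take four intervals $J_1<\dots<J_4$ in $J$ and functions $f_1,\dots,f_4$ as in Lemma~\ref{linearize}. Fix $v_*$ between $u(J_2)$ and $u(J_3)$. The function $z\mapsto G_z(v_*)$ has second derivative $\varphi''(z)\neq0$. Thus $J'$ splits into at most three intervals $J''$ on each of which $G_{u(t)}(v_*)$ does not change sign.

Fix one $J''$. On one side of $v_*$, the same for all $z\in u(J'')$, the function $G_z$ has constant sign and satisfies $|G_z(v)|\gtrsim\eta|v-v_*|$. Let $J_a,J_{a+1}$ be the two intervals that $u$ maps to this side. Then \eqref{jacobian} is $\gtrsim\eta r^2$ on $J_a\times J_{a+1}\times J''$. By \eqref{plancherel},
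\[
\int|\E_\gamma f_a\,\E_\gamma f_{a+1}\,\E_\gamma(g_2\one_{J''})|^2\lesssim(\eta r^2)^{-1}r^2e_{J'}=\eta^{-1}e_{J'}.
\]
Using $|\E_\gamma f_a|\le r$ and summing over $J''$, we obtain
\[
\int\min_{1\le a\le4}|\E_\gamma f_a|^{P-2}\,|F_{J'}|^2\lesssim\eta^{-1}e_{J'}\,r^{P-6}.
\]
Now Lemma~\ref{linearize}, with $\mathrm d\nu=|F_{J'}|^2\dd x$, $M=h=4$, and $s=P-2>5$, proves \eqref{pair}.

The roles of $J$ and $J'$ in \eqref{pair} can be exchanged. By the Cauchy--Schwarz inequality,
\[
\int|F_JF_{J'}|^{P/2}\lesssim\eta^{-1}(e_Je_{J'})^{(P-5)/2}.
\]
The Fourier support of $F_JF_{J'}$ lies over a disc of radius $O(\delta)$ containing $\pi_2\gamma(J)+\pi_2\gamma(J')$. The doubles of these discs have bounded overlap, because the sum map is bi-Lipschitz on $I_1\times I_2$ and each cell contains $O(1)$ of our intervals. Insert smooth cutoffs to the discs and interpolate between $\ell^2(L^2)\to L^2$ and $\ell^1(L^\infty)\to L^\infty$, as in \cite{TVV}. This gives
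\[
\Big\|\sum_{J,J'}F_JF_{J'}\Big\|_{P/2}\lesssim\Big(\sum_{J,J'}\|F_JF_{J'}\|_{P/2}^{P/(P-2)}\Big)^{(P-2)/P}.
\]
Therefore, by H\"older's inequality,
\[
\int|\E_\gamma g_1\,\E_\gamma g_2|^{P/2}
\lesssim\eta^{-1}\Big(\sum_Je_J^{\frac{P-5}{P-2}}\sum_{J'}e_{J'}^{\frac{P-5}{P-2}}\Big)^{\frac{P-2}2}
\lesssim\eta^{-1}\delta^{-3}|E|^{P-5}.
\]
Since $\eta^{-1}\delta^{-3}=\eta^{-\beta}$ and $P-5=P-D+1$, the proof is complete.\qed

\section{The Induction on Scales}\label{s:induction}

We now prove Theorem~\ref{level}. We will use the decoupling theorem of Bourgain, Demeter, and Guth in the following form.

\begin{theorem}[\cite{BDG}]\label{decoupling}
Let $\zeta\in C^{m+1}(I_0;\R^m)$ have nonvanishing torsion on a compact interval $I_0$. Bisect $I_0$ repeatedly into equal intervals $J$ of length $1/K$. Suppose that $f_J$ has Fourier support in the $K^{-m}$-neighborhood of $\zeta(J)$. Then, for $2\le P<\infty$ and $\varrho>0$,
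\[
\Big\|\sum_Jf_J\Big\|_P\le C_{\zeta,P,\varrho}\,K^{\frac12-\frac{G-\varrho}P}\Big(\sum_J\|f_J\|_P^2\Big)^{1/2},
\qquad G=\min\Big\{\frac{m^2+m}2,\frac P2\Big\}.
\]
\end{theorem}

For $C^{m+1}$ curves and $P=m^2+m$, see \cite[Lemma~3.6]{GLYZ}. The other exponents follow by the usual interpolation with $P=2$ and $P=\infty$.

\subsection*{A limiting curve}
Fix $D+1<P\le2D$. Choose $c>0$ so small that
\begin{equation}\label{cchoice}
c':=c(1+dN)<\min\big\{\tfrac14,\ (\beta-1)\min(1,N-d)\big\},
\end{equation}
and put $\Psi(\eta,r)=(\eta^{-\beta}(r+\eta)^cr^{P-D})^{1/P}$. For $O\subset[0,1]$, let $A(\gamma,\eta,O)$ be the least constant such that
\[
\|\E_\gamma g\|_P\le A(\gamma,\eta,O)\Psi(\eta,|E|)
\quad\text{whenever }|g|\le\one_E,\ E\subset O\cap\{\eta\le\tau_\gamma\le2\eta\}.
\]
This quantity is monotone and finitely subadditive in $O$. Let $A^*(\eta_0)$ be the supremum of $A(\gamma,\eta,[0,1])$ over $\gamma\in\G$ and $\eta_0\le\eta\le1$. It is finite by \eqref{drury}, and we must show that it is bounded.

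Suppose it is not. Choosing near-extremizers for $A^*(\eta_0)$ as $\eta_0\to0$, we find $\Gamma_l\in\G$ and $\eta_l\to0$ with
\[
A(\Gamma_l,\eta_l,[0,1])\ge\tfrac12A^*(\eta_l)\to\infty.
\]
Translate the curves so that $\Gamma_l(0)=0$. After passing to a subsequence, $\Gamma_l\to\gamma$ in $C^n$ for some $\gamma\in\G$. Define
\[
\mathfrak a(O)=\limsup_{l\to\infty}\frac{A(\Gamma_l,\eta_l,O)}{A^*(\eta_l)},
\]
so that $\mathfrak a([0,1])\ge\frac12$. Call a set \emph{negligible} if it has neighborhoods $O$ in $[0,1]$ with $\mathfrak a(O)$ arbitrarily small.

We will cover $[0,1]$ by countably many negligible sets $S_1,S_2,\dots$. This gives a contradiction. Indeed, choose open sets $O_j\supset S_j$ with $\mathfrak a(O_j)\le2^{-j-2}$. Finitely many of them cover $[0,1]$, so $\mathfrak a([0,1])\le\frac14$.

Every compact subset of $\{\tau_\gamma\ne0\}$ is negligible, since it has a neighborhood on which $\tau_{\Gamma_l}>2\eta_l$ for large $l$. So only the zeros of $\tau_\gamma$ remain.

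\subsection*{The gain from rescaling}
Let $\tau_\gamma(t_0)=0$. For $1\le j\le d$, let $a_j=a_j(t_0)$ be the least $i\le n$ such that $\gamma'(t_0),\dots,\gamma^{(i)}(t_0)$ span a space of dimension $j$. If there is no such $i$, let $a_j=N$. Put
\[
\Delta(t_0)=\sum_{j=1}^d(a_j-j),\qquad\text{so that}\qquad\min(1,N-d)\le\Delta(t_0)\le dN.
\]
Apply the Gram--Schmidt process to the vectors $\gamma^{(a_j)}(t_0)$ with $a_j\le n$, and complete the result to an orthonormal basis $v_1,\dots,v_d$. Then $v_j\cdot\gamma^{(i)}(t_0)=0$ for $1\le i<a_j$.

\begin{lemma}\label{rescale}
Let $K$ be sufficiently large in terms of $d$ and $N$. If $J\subset[0,1]$ is an interval of length $1/K$ containing a zero $t_0$ of $\tau_\gamma$, then
\[
\mathfrak a(J)^P\lesssim K^{-(\beta-1)\Delta(t_0)+c'}.
\]
\end{lemma}

\begin{proof}
On $J$ we have $|v_j\cdot\gamma^{(i)}|\le K^{i-a_j}$ for $1\le i\le n$. This follows from Taylor's theorem if $i<a_j$, and from $\gamma\in\G$ otherwise. For large $l$, the same bounds hold for $\Gamma_l$ with an extra factor $2$. Define $B$ by $Bv_j=C_2K^{-a_j}v_j$, where $C_2=2\sqrt d$, and let $t_J$ be the left endpoint of $J$. Since all $a_j\le N$, the curve
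\[
\zeta_l(u)=B^{-1}\Gamma_l(t_J+u/K)
\]
belongs to $\G$. Its torsion is that of $\Gamma_l$ divided by
\[
\theta=K^D\det B=C_2^dK^{-\Delta(t_0)}\le1.
\]
For large $l$ we have $\eta_l\le\eta_l/\theta\le1$. Let $|g|\le\one_E$ with $E\subset J\cap\{\eta_l\le\tau_{\Gamma_l}\le2\eta_l\}$. A change of variables gives
\begin{align*}
\|\E_{\Gamma_l}g\|_P^P
&\le K^{-P}(\det B)^{-1}A^*(\eta_l)^P\,\Psi(\eta_l/\theta,K|E|)^P\\
&\le\theta^{\beta-1}(K/\theta)^cA^*(\eta_l)^P\,\Psi(\eta_l,|E|)^P.
\end{align*}
Since $(K/\theta)^c\le K^{c'}$, the lemma follows.
\end{proof}

By \eqref{cchoice}, every single zero of $\tau_\gamma$ is negligible. We may therefore discard countably many of them. For $0\le m<d$, let $R_m$ be the set of $t$ such that $\gamma'(t),\dots,\gamma^{(m)}(t)$ are independent and their span contains $\gamma^{(i)}(t)$ for all $1\le i\le n$.

\begin{lemma}\label{countable}
All but countably many zeros of $\tau_\gamma$ belong to $R_0\cup\dots\cup R_{d-1}$.
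\end{lemma}

\begin{proof}
Let $m(t)$ be the largest $m$ such that $\gamma'(t),\dots,\gamma^{(m)}(t)$ are independent. Suppose that $m(t_0)=m<d$ and $t_0\notin R_m$. Then $a=a_{m+1}(t_0)$ satisfies $m+2\le a\le n$. For $1\le i\le m+1$,
\[
v_{m+1}\cdot\gamma^{(i)}(t_0+h)=\frac{h^{a-i}}{(a-i)!}\big(v_{m+1}\cdot\gamma^{(a)}(t_0)+o(1)\big),
\]
and $v_{m+1}\cdot\gamma^{(a)}(t_0)\ne0$. Expand $\det(v_j\cdot\gamma^{(i)}(t_0+h))_{i,j\le m+1}$ along these entries. The leading $m\times m$ minor is nonzero at $t_0$, so the determinant is a nonzero constant times $h^{a-m-1}(1+o(1))$. Thus $t_0$ is an isolated point of $\{t:m(t)=m\}$. A subset of $\R$ has only countably many isolated points.
\end{proof}

\subsection*{Conclusion of the proof}
By Lemma~\ref{countable}, it suffices to show that each $t_0\in R_m$ has a relative neighborhood $S$ in $R_m$ that is negligible. Countably many such sets then cover $R_m$.

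Put $k=d-m$, and use the basis $v_1,\dots,v_d$ at $t_0$ as coordinates. Then $\tau_{\pi_j\gamma}(t_0)\ne0$ for $1\le j\le m$. Choose a compact interval $I_0$, a neighborhood of $t_0$ in $[0,1]$, on which these torsions do not vanish. If $m\ge1$, take $I_0$ so short that \eqref{vandermonde} holds on it for $\pi_m\Gamma_l$, with a fixed $\lambda$, for all large $l$. Let $S$ be the intersection of $R_m$ with the interior of $I_0$ relative to $[0,1]$.

Bisect $I_0$ repeatedly into equal closed intervals of length $1/K$, with $K$ large. Let $\mathcal J$ be the collection of those that meet $S$. Their union $O$ is a neighborhood of $S$, and $\#\mathcal J\le K$. At every point of $R_m$ we have $\Delta=\sum_{j>m}(N-j)\ge k(N-d)$. Since $\beta-1=\frac d{N-d}$, Lemma~\ref{rescale} gives
\begin{equation}\label{gain}
\mathfrak a(J)^P\lesssim K^{-kd+c'},\qquad J\in\mathcal J.
\end{equation}
Let $|g|\le\one_E$ with $E\subset O\cap\{\eta_l\le\tau_{\Gamma_l}\le2\eta_l\}$, and write $F_J=\E_{\Gamma_l}(g\one_J)$. We distinguish two cases.

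\medskip
\noindent\emph{Case 1: $k\le d/4$, or $d=3$ and $k=1$.}
Apply \eqref{broadnarrow} to $\sum_JF_J$ with $M=m$. For large $l$, any $m$ pairwise nonadjacent intervals satisfy the hypotheses of Proposition~\ref{multi} for $\Gamma_l$, with $\kappa_0$ depending on $K$ and $I_0$ but not on $l$. Since $|E|\le(|E|+\eta_l)^c$, we obtain
\[
\|\E_{\Gamma_l}g\|_P\le2m\Big(\sum_J\|F_J\|_P^P\Big)^{1/P}+C_K\Psi(\eta_l,|E|),
\]
where $C_K$ is independent of $l$. As $P-D\ge1$, we have $\sum_J\Psi(\eta_l,|E\cap J|)^P\le\Psi(\eta_l,|E|)^P$. Divide by $A^*(\eta_l)\Psi(\eta_l,|E|)$ and let $l\to\infty$. The last term disappears, and \eqref{gain} gives
\[
\mathfrak a(O)^P\lesssim K^{-d+c'}.
\]

\medskip
\noindent\emph{Case 2: $k\ge2$ and $k\ge(d+1)/4$.}
Since $k$ is an integer and $d\ge3$, this covers all remaining values of $k$. For large $l$, the arc $\pi_m\Gamma_l(J)$ lies in the $K^{-m}$-neighborhood of $\pi_m\gamma(J)$. Apply Theorem~\ref{decoupling} for the curve $\pi_m\gamma$, with $\varrho=\frac18$, on each translate of $\R^m\times\{0\}$. Integrating in the other variables and using Minkowski's inequality, we get
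\[
\|\E_{\Gamma_l}g\|_P\le CK^{\frac12-\frac{G-1/8}P}\Big(\sum_J\|F_J\|_P^2\Big)^{1/2},
\]
where $C$ is independent of $K$ and $l$. If $m=0$, this holds with $G=0$ by the Cauchy--Schwarz inequality. Since $P\le2D$, H\"older's inequality gives
\[
\Big(\sum_J\Psi(\eta_l,|E\cap J|)^2\Big)^{1/2}\le K^{\frac DP-\frac12}\Psi(\eta_l,|E|).
\]
Together with \eqref{gain}, these bounds show that $\mathfrak a(O)^P\le CK^{D-G-kd+c'+1/8}$. Our assumptions on $k$ and $P$ imply
\[
D-\frac{m^2+m}2=kd-\frac{k(k-1)}2\le kd-1,\qquad
D-\frac P2<\frac{D-1}2\le kd-\frac12.
\]
Thus $D-G\le kd-\frac12$, and $\mathfrak a(O)^P\le CK^{-1/8}$ by \eqref{cchoice}.

\medskip
In both cases $\mathfrak a(O)\to0$ as $K\to\infty$, so $S$ is negligible. We have now covered $[0,1]$ by countably many negligible sets, which is the desired contradiction. This proves Theorem~\ref{level}, and with it Theorem~\ref{main}.\qed

\end{document}
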